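\documentclass[runningheads]{llncs}
\usepackage{amsmath,amssymb}

\title{On the Upward Book Thickness of Outerplanar DAGs:
Eight Pages Suffice and Six Are Needed}
\author{Claude}
\date{Autonomous unpublished manuscript}
\titlerunning{On the Upward Book Thickness of Outerplanar DAGs}
\institute{}

\begin{document}
\maketitle

\begin{abstract}
Heath, Pemmaraju, and Trenk conjectured that outerplanar DAGs have bounded
upward book thickness. Jungeblut, Merker, and Ueckerdt confirmed this with the
bound $24776$, while the best known lower bound has been $4$. We show that every
outerplanar DAG has an upward book embedding on $8$ pages, and that some
outerplanar DAGs need $6$. We also construct a monotone outerplanar DAG that
needs $5$ pages. This matches the upper bound of Alam, Bekos, Gronemann, and
Kaufmann, and so determines the upward book thickness of that family.
\end{abstract}

\section{Introduction}

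In a \emph{$k$-page book embedding} of a graph, the vertices are placed on a
line and the edges are distributed over $k$ \emph{pages}, so that no two edges
on one page cross. Here $uv$ and $wx$ \emph{cross} if $u<w<v<x$. A book
embedding of a directed acyclic graph (DAG) is an \emph{upward book embedding}
(UBE) if every edge points from left to right. The least number of pages in a
UBE is the \emph{upward book thickness} (UBT) of the DAG, also called its stack
number or page number.

Four pages are enough for undirected planar graphs~\cite{Yan}, but the UBT of
planar DAGs is unbounded. Heath, Pemmaraju, and Trenk~\cite{HPT} conjectured in
1999 that it is bounded for outerplanar DAGs. Bhore, Da Lozzo, Montecchiani, and
N\"ollenburg~\cite{BDMN} proved this for several families. Their main theorem
gives $16$ pages for internally-triangulated upward outerpaths. N\"ollenburg and
Pupyrev~\cite{NP} obtained constant bounds for all outerpath DAGs, for
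single-source outerplanar DAGs, and for monotone outerplanar DAGs (defined in
Section~\ref{se:prelim}). They also found, by computer, an outerplanar DAG that
needs $4$ pages.

Jungeblut, Merker, and Ueckerdt~\cite{JMU} then proved the full conjecture with
the bound $24776$, by a reduction to the monotone case. Alam, Bekos, Gronemann,
and Kaufmann~\cite{ABGK} showed that every monotone outerplanar DAG has a
$5$-page UBE and that $4$ pages can be necessary, leaving open which value is
the right one. Their result lowers the constant of~\cite{JMU}, but the reduction
still multiplies it by a large factor. To our knowledge, no outerplanar DAG was
known to need more than $4$ pages.

\paragraph{Contributions.}
We narrow the gap from both sides. In Section~\ref{se:upper} we prove that every
outerplanar DAG has an $8$-page UBE (Theorem~\ref{th:eight}). Thus the main
theorem of~\cite{BDMN} holds with half as many pages and with no hypothesis
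other than outerplanarity. In Section~\ref{se:lower} we show that the largest
UBT of a monotone outerplanar DAG is exactly $5$ (Theorem~\ref{th:five}), and
that some outerplanar DAG needs $6$ pages (Theorem~\ref{th:six}). The largest
UBT of an outerplanar DAG is therefore $6$, $7$, or $8$; we do not determine
which. No proof uses a computer.

We borrow three ideas. New vertices are nested next to the endpoints of an edge,
as in~\cite{NP}. A monotone vertex is kept together with the transitive vertices
below it, as in~\cite{JMU}. The lower bounds compare many copies of a gadget
that are laid out in the same way, as in~\cite{DEHMW} and in the lower bound for
$2$-trees in~\cite{JMU}.

\section{Preliminaries}\label{se:prelim}

\paragraph{Layouts.}
An edge $uv$ is directed from its \emph{tail} $u$ to its \emph{head} $v$. In a
given vertex order, $uv$ \emph{spans} $x$ if $u<x<v$, and it \emph{encloses} an
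edge $u'v'$ if $u<u'$ and $v'<v$. A \emph{$k$-twist} is a set of $k$ pairwise
crossing edges. The \emph{mirror image} of a definition or an argument is
obtained by reversing all edges and the vertex order.

\paragraph{Children.}
Fix an outer edge of a maximal outerplanar DAG as its \emph{base}. The graph can
be built from the base by repeatedly choosing an edge $uv$ that has no child yet
and adding a new vertex $x$, the \emph{child} of $uv$, adjacent to $u$ and $v$.
The child is a \emph{right child} if the new edges are $ux,vx$, a \emph{left
child} if they are $xu,xv$, and \emph{transitive} if they are $ux,xv$.
Conversely, every graph built in this way is an outerplanar DAG. It is
\emph{monotone} if, for some base, no child is transitive.

\paragraph{Polygons.}
The \emph{polygon} of an edge $uv$ is obtained from $uv$ by adding, as long as
possible, a transitive child of one of the current edges together with its two
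edges. It is a one-sided $uv$-outerplanar graph in the sense of~\cite{BDMN}. Its
edges without a transitive child form a directed Hamiltonian path from $u$ to
$v$, the \emph{rim}. By induction, no two edges of a polygon cross in any
topological order. We will put each polygon on a single page.

\section{Book thickness of outerplanar DAGs}\label{se:upper}

Throughout this section, $G$ is a maximal outerplanar DAG on $n$ vertices whose
base has no transitive child. We decompose $G$ into ladders
(Section~\ref{sse:ladders}), explain how room is kept for the ladders that are
not yet embedded (Section~\ref{sse:zones}), and then insert the ladders one at a
time (Section~\ref{sse:insert}).

\subsection{Ladders}\label{sse:ladders}

Certain edges without a transitive child will be called \emph{wires}; the base
is the first one. The \emph{ladder} of a wire $w=st$ is a sequence of steps,
defined by means of a \emph{current edge} $s't'$, which is initially $st$.

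If $s't'$ has a right child $x$, we make a \emph{right step}. Its \emph{rung} is
the polygon of $s'x$, and its \emph{rail} is the polygon of $t'x$. Its
\emph{part} consists of the vertices of these polygons other than $s'$ and $t'$.
The first rim edge of the rung becomes the current edge, and all other rim edges
of the rung and the rail are \emph{new wires}. If $s't'$ has a left child, we
make a \emph{left step}, which is the mirror image. If it has no child, the
ladder ends.

We continue recursively with the ladders of the new wires. Apart from the base
and its endpoints, every edge lies in exactly one rung or rail, and every vertex
lies in exactly one part. The \emph{hub} of $w$ is $s$ if $w$ has a right child
and $t$ if it has a left child. If $w$ has no child, either endpoint may be
chosen.

Number the right steps of the ladder $1,\dots,m$. Let $t_0=t$, and let $t_j$ be
the head of the current edge after the $j$th right step. For this step, write
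the rims of the rail $R_j$ and of the rung as
\[
 t_{j-1},z_1,\dots,z_q,x \qquad\text{and}\qquad s',y_1,\dots,y_p,x .
\]
Here $p=p_j\ge0$ and $q=q_j\ge0$. We have $t_j=y_1$ if $p\ge1$, and $t_j=x$ if
$p=0$. We order the part as
\[
 Q_j=\langle z_1,\dots,z_q,y_1,\dots,y_p,x\rangle .
\]
The new wires of this step are the edges $Z_0,\dots,Z_q$ of the first path and
the edges $Y_1,\dots,Y_p$ of the path $y_1,\dots,y_p,x$. Put $U_j=Z_0$ and
$V_j=Z_q$; these coincide if $q=0$.

Each vertex of $Q_j$ lies on two new wires of the ladder, except that $t_m$ lies
on only one. We call these the \emph{first wires} of the vertex. The only new
wire at $t$ is $U_1$. The base is the first wire of both its endpoints.

\subsection{Zones and reserved edges}\label{sse:zones}

Our partial layouts use the pages $1,\dots,8$. Besides vertices and edges of
$G$, they contain auxiliary vertices, called \emph{slots}, and auxiliary edges,
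called \emph{reserved}. To reserve an edge on a set of pages means to put one
copy of it on each of these pages.

\paragraph{Zones.}
A vertex $v$ is inserted together with slots $v^1,\dots,v^{4n}$. They form an
interval, the \emph{zone} of $v$. The slots $v^1$ and $v^2$ belong to the first
wires of $v$. An incoming wire gets a slot to the right of $v$, and an outgoing
wire gets a slot to the left. If both wires have the same direction, the longer
one gets $v^1$. If there is only one first wire, it gets $v^1$, and $v^2$ lies
on the same side and is never used. The slots $v^i$ and $v^{i+2}$ lie on
opposite sides of $v$. On each side, slots with larger indices are closer
to~$v$.

For each $v$ we will split the pages into four pairs $A(v),A'(v),B(v),B'(v)$. We
write $I(v)=A(v)\cup A'(v)$ and $O(v)=B(v)\cup B'(v)$, and reserve the following
\emph{zone edges}, whenever both endpoints exist:
\begin{itemize}
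\item for a left slot $v^i$, the edge $v^iv^{i+2}$ on $A(v)$ and the edge $v^iv$
on $A'(v)$;
\item for a right slot $v^i$, the edge $v^{i+2}v^i$ on $B(v)$ and the edge
$vv^i$ on $B'(v)$.
\end{itemize}
Zone edges of $v$ on a common page are nested or share $v$, so they do not
cross.

\paragraph{Pending wires.}
A wire $w=st$ is \emph{pending} if it has been embedded but its ladder has not.
It then owns a left slot $\sigma$ of $s$ and a right slot $\tau$ of $t$, and it
has a pair of pages $D(w)$ and a page $\iota(w)$. Its reserved edges are
$\sigma\tau$ on $D(w)$, and its \emph{star} on $\iota(w)$. The star is $s\tau$
if the hub is $s$, and $\sigma t$ if the hub is $t$. Let
$\Pi(w)=D(w)\cup\{\iota(w)\}$. We say that $w$ \emph{avoids} the pages outside
$\Pi(w)$, and that $w$ is \emph{plain} if $\iota(w)\in D(w)$.

\begin{definition}\label{def:valid}
A partial layout is \emph{valid} if all edges point to the right, no two edges
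on one page cross, and the following statement and its mirror image hold for
every pending wire $w=st$ with right slot $\tau=t^i$. The reserved edges of $w$
at $\tau$ have their pages in $I(t)$. The only other edges at $\tau$ are the
zone edges $t^{i+2}\tau$ and $t\tau$. The slots $t^{i+2},t^{i+4},\dots$ still
have their zone edges and no other edges.
\end{definition}

When $v$ is inserted, the edges leaving its zone are edges incident to $v$ and
reserved edges of its first wires at $v^1$ and $v^2$. Let $F(v)$ be the set of
pages of the former, stars included.

\begin{definition}
The vertex $v$ is \emph{balanced} if the pages can be split into sets $I$ and
$O$ of size four with the following properties. The reserved edges of first
wires have their pages in $I$ if they are incident to a right slot of $v$, and
in $O$ if they are incident to a left slot of $v$. Moreover, $|F(v)\cap I|\le2$
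and $|F(v)\cap O|\le2$.
\end{definition}

\begin{lemma}\label{le:zone}
If $v$ is balanced, then its four pairs can be chosen with $I(v)=I$ and $O(v)=O$
so that no zone edge of $v$ crosses an edge on the same page.
\end{lemma}

\begin{proof}
Choose $A'(v)\supseteq F(v)\cap I$ and $B'(v)\supseteq F(v)\cap O$. Only edges
with an endpoint in the zone matter. An edge incident to $v$ that leaves the
zone has its page in $A'(v)\cup B'(v)$, and all zone edges on these pages are
incident to $v$.

An edge that ends at a right slot $v^1$ or $v^2$ starts to the left of the zone
and has its page in $I$. Every zone edge with a page in $I$ has as its head
either $v$ or a right slot with index at least $3$. Hence it is enclosed by the
former edge. Left slots are symmetric.
\qed\end{proof}

\subsection{Inserting a ladder}\label{sse:insert}

\begin{lemma}\label{le:insert}
Let $w$ be a pending wire of a valid partial layout. Then the ladder of $w$ can
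be inserted so that the layout stays valid, with the new wires pending in place
of $w$.
\end{lemma}

\begin{proof}
Let $w=st$ own the slots $\sigma$ and $\tau=t^i$. Delete all edges at these two
slots. Replace $\tau$ by the interval $Q_1\circ\dots\circ Q_m$, with every
vertex expanded into its zone. Give the left slot $t^{i+2}$ to $U_1$. Treat
$\sigma$ and the left steps by the mirror image of this procedure. All rungs and
rails then point to the right.

Every new edge that leaves one of the two intervals will \emph{follow} a deleted
edge. That is, contracting the intervals back to $\sigma$ and $\tau$ turns it
into a deleted edge on the same page. Consequently, two edges on one page can
cross only if both have an endpoint in the same interval. After treating the
rungs, it is therefore enough, by symmetry, to consider the interval that
replaces~$\tau$.

\paragraph{Pages of the rungs.}
Write $D(w)=\{\alpha,\beta\}$, where $\beta\ne\iota(w)$ if the first step is a
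right step, and $\alpha\ne\iota(w)$ if it is a left step. Put the rungs before
the first change of direction on page $\iota(w)$. Put the other right rungs on
$\alpha$ and the other left rungs on $\beta$. Edges leaving an interval follow
the star before the first change of direction, and follow $\sigma\tau$
afterwards.

No page holds both a left and a right rung. The $j$th right rung consists of
edges within $Q_j$ and edges from $s'$ to $Q_j$. In later right steps the part
lies further right, and $s'$ is the same or lies further left. Hence right rungs
do not cross each other, and neither do left rungs.

Let $\lambda_j\neq\beta$ be the page of the $j$th right rung. A rung edge with
an endpoint in $Q_j$ either belongs to this rung, or lies on page $\beta$ and
joins the left interval to $t_j$. Fix a set $E\subset I(t)$ of three pages that
contains the pages of the reserved edges of $w$ at $\tau$. It contains $\beta$
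and every $\lambda_j$.

\paragraph{Pages of the rails and wires.}
We handle $Q_1,\dots,Q_m$ in turn. When we reach $Q_j$, the page $\rho_j$ of
$R_j$ and the pages of $U_j$ are already chosen, and they satisfy:
\begin{enumerate}
\item[(S)] $\rho_j\notin E$. If $q_j\ge1$, then $U_j$ avoids $\rho_j$. If
$q_j=0$, then $U_j$ avoids $E$, and either $\iota(U_j)=\rho_j$, or $U_j$ is
plain and avoids $\rho_j$.
\end{enumerate}
Given a pair $D$ and two further pages $\rho$ and $\varphi$, to \emph{start
$Q_j$ with $(D,\rho,\varphi)$} means to set $\rho_j=\rho$, $D(U_j)=D$, and
\[
\iota(U_j)=\begin{cases}
\text{a page of } D & \text{if the hub of $U_j$ is its head},\\
\rho & \text{if the hub is its tail and } q_j=0,\\
\varphi & \text{if the hub is its tail and } q_j\ge1 .
\end{cases}
\]
This ensures (S), provided that $\rho\notin E$ and, if $q_j=0$, that
$D\cap E=\emptyset$. We start $Q_1$ with $(B(t),\rho,\varphi)$, where
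$B'(t)=\{\rho,\varphi\}$. All these pages lie in $O(t)$, and hence outside $E$.
The edges of $R_1$ and the reserved edges of $U_1$ that leave the interval
follow the deleted zone edges at $\tau$.

Now consider $Q_j$, and write $\lambda=\lambda_j$. We make three choices.

\smallskip\noindent\textsf{Step 1.}
Make $Z_1,\dots,Z_q$ plain, each avoiding $\rho_j$, $\lambda$, $\beta$, and the
pages of its predecessor. At most six pages are excluded each time. Let
$C=\Pi(V_j)\cup\{\rho_j\}$. Using (S) if $q=0$, we see that $|C|\le3$, that
$\lambda,\beta\notin C$, and that either $\iota(V_j)=\rho_j$ or $V_j$ avoids
$\rho_j$.

\smallskip\noindent\textsf{Step 2.}
At least three pages lie outside $C\cup\{\lambda,\beta\}$, and at most one of
them is in $E$. Choose three of them, $a,b,c$, with $a,b\notin E$.
\begin{itemize}
\item If $p=0$ and $V_j$ avoids $\rho_j$, start $Q_{j+1}$ with
$(\{a,b\},\rho_j,\beta)$.
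\item Otherwise, if $q_{j+1}\ge1$, start $Q_{j+1}$ with $(\{b,c\},a,\beta)$.
\item Otherwise, set $\rho_{j+1}=\iota(U_{j+1})=a$ and $D(U_{j+1})=\{a,b\}$.
\end{itemize}
For $j=m$, make these choices for an imaginary part with $q_{m+1}=0$. In each
case (S) holds for $j+1$, and moreover:
\begin{enumerate}
\item[(P1)] $V_j$ avoids $\rho_{j+1}$. If $p\ge1$, then
$\rho_{j+1}=a\neq\rho_j$. If $p=0$, then $\rho_j\in\{\rho_{j+1},\iota(V_j)\}$.
\item[(P2)] $D(U_{j+1})$ contains $b$ and is disjoint from
$C\cup\{\lambda,\beta\}$. The page $\iota(U_{j+1})$ lies in $D(U_{j+1})$ if the
hub is the head, and in $\{\rho_{j+1},\beta\}$ if the hub is the tail.
\end{enumerate}

\noindent\textsf{Step 3.}
If $p\ge1$, pick $d\in D(V_j)\setminus\{\iota(V_j)\}$ and note that
$d\neq\rho_j$. All wires $Y_1,\dots,Y_p$ will be plain. For $p=1$, put
$D(Y_1)=\{b,d\}$. For $p\ge2$, put $D(Y_1)=\{b,\rho_j\}$ and $D(Y_p)=\{d,a\}$.
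Then choose the remaining pairs one at a time, excluding $\lambda$ and the pairs
already given to adjacent wires; these are at most five pages. We obtain:
\begin{enumerate}
\item[(P3)] All of $Y_1,\dots,Y_p$ avoid $\lambda$, and consecutive ones have
disjoint pairs. The wire $Y_1$ uses $b$ and avoids $\beta$ and $\rho_{j+1}$. The
wire $Y_p$ uses $d$ and avoids $\rho_j$ and $\iota(V_j)$.
\end{enumerate}

\paragraph{Crossings.}
We leave the zone edges for last. In the following list, a wire stands for its
reserved edges, which run from the zone of its tail to the zone of its head.

\smallskip\noindent\textsf{Rails against rungs and rails.}
Rails have their pages outside $E$, so they do not conflict with rungs. Only
consecutive rails overlap. By (P1), $R_j$ and $R_{j+1}$ have different pages
unless $p_j=0$, and in that case one ends where the other begins.

\smallskip\noindent\textsf{Wires against rungs.}
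The wires $Z_1,\dots,Z_q,Y_1,\dots,Y_p$ lie within $Q_j$ and avoid $\lambda$.
They also avoid $\beta$, except possibly $Y_2,\dots,Y_p$, which lie to the right
of $t_j$. The wire $U_1$ avoids $E$, and so does $U_{j+1}$ if $q_{j+1}=0$. If
$q_{j+1}\ge1$, then $U_{j+1}$ ends before the first rung vertex of $Q_{j+1}$. By
(P2) it avoids $\lambda$, and it uses $\beta$ at most for a star at $t_j$. This
star shares $t_j$ with all rung edges on page $\beta$ that end in~$Q_j$.

\smallskip\noindent\textsf{Wires against rails.}
The wires $Z_0,\dots,Z_q$ avoid $\rho_j$, unless $q=0$. In that case $R_j$ is
the single edge $U_j$, which crosses none of its own reserved edges. Among
$Z_0,\dots,Z_q$, only $V_j$ reaches $R_{j+1}$, and it avoids $\rho_{j+1}$.

Among the wires of the next right step, only $U_{j+1}$ reaches back to $R_j$. By
(P1) and (P2), it uses $\rho_j$ at most for a star at $t_j$ when $p=0$. Then
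$t_j$ is the last vertex of $R_j$, so there is no crossing.

Among $y_1,\dots,y_p,x$, the rail $R_j$ contains only $x$, and $R_{j+1}$
contains only $y_1$. Of the wires $Y_1,\dots,Y_p$, they can therefore cross only
$Y_p$ and $Y_1$, respectively. Both cases are covered by (P3).

\smallskip\noindent\textsf{Wires against wires.}
Consecutive wires of $Z_0,\dots,Z_q$, and of $Y_1,\dots,Y_p$, have disjoint sets
of pages. So have $V_j$ and $U_{j+1}$, by (P1) and (P2). In every other
overlapping pair, one wire is some $Y_h$ and the other is $V_j$ or $U_{j+1}$.

Being the longer wires, $V_j$ has the outer slot at $x$ and $U_{j+1}$ has the
outer slot at $y_1$. Hence their reserved edges enclose those of $Y_h$, with two
exceptions. A star of $V_j$ at $x$ may cross $Y_p$, which avoids $\iota(V_j)$. A
star of $U_{j+1}$ at $y_1$ may cross $Y_1$; its page is $\rho_{j+1}$ or $\beta$,
and $Y_1$ avoids both.

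\paragraph{Balance.}
It remains to show that every vertex $v$ of $Q_j$ is balanced.
Lemma~\ref{le:zone} then takes care of the zone edges.
\begin{itemize}
\item Let $v$ be one of $z_1,\dots,z_q,y_2,\dots,y_p$. It has an incoming first
wire $w'$ and an outgoing first wire $w''$, with disjoint sets of pages. Take
$I\supseteq\Pi(w')$ and $O\supseteq\Pi(w'')$. Besides $\iota(w')$ and
$\iota(w'')$, the set $F(v)$ contains at most one page, namely $\rho_j$ or
$\lambda$.

\item Let $p\ge1$ and $v=y_1$. Its first wires are the outgoing wires $U_{j+1}$
and $Y_1$, whose pairs share $b$. So $D(U_{j+1})\cup D(Y_1)\cup\{\rho_{j+1}\}$
has at most four pages, and it contains neither $\lambda$ nor $\beta$. Extend it
to $O$, keeping $\lambda,\beta\in I$. By (P2),
$F(v)\subseteq\{\lambda,\beta\}\cup\{\rho_{j+1},\iota(Y_1)\}$.

\item Let $p\ge1$ and $v=x$. Its first wires are the incoming wires $V_j$ and
$Y_p$, which share $d$. So $\Pi(V_j)\cup D(Y_p)$ has at most four pages. It does
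not contain $\lambda$, and it contains $\rho_j$ only if $\rho_j=\iota(V_j)$.
Extend it to $I$ without adding $\lambda$ or $\rho_j$. Then
$F(v)\cap I\subseteq\{\iota(V_j),\iota(Y_p)\}$ and
$F(v)\cap O\subseteq\{\lambda,\rho_j\}$.

\item Let $p=0$ and $v=x=t_j$. Its first wires are the incoming wire $V_j$ and
the outgoing wire $U_{j+1}$. The sets $\Pi(V_j)\cup\{\lambda\}$ and
$D(U_{j+1})\cup\{\rho_{j+1},\beta\}$ are disjoint and have at most four pages
each. Extend them to $I$ and $O$, respectively. By (P1) and (P2),
$F(v)\subseteq\{\lambda,\iota(V_j)\}\cup\{\rho_{j+1},\beta\}$.
\end{itemize}
Thus the new wires satisfy Definition~\ref{def:valid} at all new vertices. The
wire $U_1$ also satisfies it at $t$, because its reserved edges at $t^{i+2}$
have their pages in $B(t)\subset O(t)$. The slots of the other pending wires are
unaffected.
\qed\end{proof}

\begin{theorem}\label{th:eight}
Every outerplanar DAG admits an $8$-page UBE, and one can be computed in
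polynomial time.
\end{theorem}

\begin{proof}
Extend the underlying graph to a maximal outerplanar graph, and orient the added
edges along a topological order. Choose an outer edge $tu$, and add a vertex $s$
with edges $st$ and $su$. Take $st$ as the base; its child $u$ is a right child.

Place the zone of $s$ before the zone of $t$. Put $st$ on page $1$, and let
$D(st)=\{1,2\}$ and $\iota(st)=1$. Both endpoints are balanced, so
Lemma~\ref{le:zone} yields a valid partial layout. Apply Lemma~\ref{le:insert}
until no wire is pending. A vertex lies on fewer than $n$ wires and the slot
index grows by two each time, so we never run out of slots. Finally, delete
everything that was added to the input graph.
\qed\end{proof}

\section{Lower Bounds}\label{se:lower}

We first show how to turn a gadget that forces $k$ pages above a vertex into a
graph that needs $k+3$ pages (Section~\ref{sse:guards}). We then apply this with
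$k=2$ (Section~\ref{sse:five}) and $k=3$ (Section~\ref{sse:six}).

\subsection{Guards and towers}\label{sse:guards}

All gadgets are outerplanar DAGs with a distinguished \emph{root}. To
\emph{attach} a gadget at a vertex means to identify its root with that vertex.
To \emph{bundle} copies of gadgets means to identify all their roots. Both
operations preserve outerplanarity and acyclicity.

Two bundled copies are \emph{alike} in a UBE if corresponding edges lie on the
same page and corresponding vertices, including the root, have the same relative
order. For a fixed gadget and a fixed number of pages, any sufficiently large
bundle contains two alike copies.

\begin{definition}
A \emph{cap} of a vertex $v$ is an edge $lr$ such that $lv$ and $vr$ are edges.
In a UBE, a \emph{$k$-guard} of $v$ is a set of $k$ edges on distinct pages that
all span $v$ and are all enclosed by one cap of $v$.

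A \emph{left $k$-tower} of $v$ consists of three $k$-guards
$\Gamma_1,\Gamma_2,\Gamma_3$ on the same $k$ pages, with caps $l_ir_i$, such
that all tails of $\Gamma_{i+1}$ precede $l_i$ for $i=1,2$. A \emph{right
$k$-tower} is the mirror image.
\end{definition}

\begin{lemma}\label{le:two}
Let $H$ be a gadget whose root $c$ has a cap $uv$, and in which a gadget $H_0$
is attached at $v$. Consider a UBE of two alike bundled copies of $H$. Mark the
vertices of the second copy with primes, and name the copies so that $v<v'$.
\begin{enumerate}
\item[(i)] If $lr$ is a cap of $v$ in $H_0$ and $l<c$, then $r<v'$.
\item[(ii)] If $v$ has a $k$-guard in $H_0$, then the UBE has at least $k+2$
pages.
\end{enumerate}
The mirror images hold for a gadget attached at $u$.
\end{lemma}

\begin{proof}
(i) The edges $lv$ and $l'v'$ span $c$ and lie on one page, so $l'<l$. The same
is true of $lr$ and $l'r'$, so $r<r'$. Finally, $vr$ and $v'r'$ lie on one page,
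and $v<v'$ and $r<r'$. Hence $r<v'$.

(ii) Let $lr$ be the cap of the guard, and let $b$ be the page of $cv$ and
$cv'$. Suppose that all tails of the guard lie to the right of $c$. Then its
edges cross both $cv$ and $uv$. Since $uv$ crosses $cv'$, it is not on page $b$,
and we have found $k+2$ pages.

Otherwise $l<c$, so $r<v'$ by (i). Each edge of the guard crosses $cv$ or $cv'$,
according to whether its tail lies to the right or to the left of $c$. The edge
$lv$ crosses $cv'$ and all edges of the guard. Again we have found $k+2$ pages.
\qed\end{proof}

Let $J$ be the gadget with root $c$ that is built as follows. Start from the
base $a_1c$. Add a right child $y$ of $a_1c$, a left child $a_2$ of $cy$, and a
right child $w_i$ of $a_iy$ for $i=1,2$. This gadget is monotone. The edges
$a_iy$ are caps of $c$, and the edges $a_iw_i$ also span $c$. After possibly
exchanging the indices, a given topological order satisfies
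\begin{equation}\label{eq:J}
a_1<a_2<c<y<w_2, \qquad\text{so $a_1y$ crosses $a_2w_2$.}
\end{equation}

Given a gadget $G_0$, define two further gadgets. Attach a copy of $G_0$ at each
of the vertices $a_1,a_2,y$ of $J$, and let $G_1$ be a bundle of copies of the
result. Next take a triangle $uc,cv,uv$ rooted at $c$, attach $G_1$ at $v$, and
let $G_2$ be a bundle of copies of the result. Both bundles are taken large
enough to contain two alike copies in every $(k+2)$-page UBE.

\begin{lemma}\label{le:amplify}
Suppose that, in every $(k+2)$-page UBE of $G_0$, the root has a $(k+1)$-guard
or has both a left and a right $k$-tower. Then $G_2$ has no $(k+2)$-page UBE.
\end{lemma}

\begin{proof}
By Lemma~\ref{le:two}(ii), it suffices to show that the root $c$ of $G_1$ has a
$(k+1)$-guard in every $(k+2)$-page UBE of $G_1$. Take two alike copies in the
bundle $G_1$. By Lemma~\ref{le:two}(ii), none of $a_1,a_2,y$ has a $(k+1)$-guard
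in its copy of $G_0$. Hence each of them has both towers.

By~\eqref{eq:J}, the edge $a_2y$ cannot share its page with both $a_1y$ and
$a_2w_2$. So some $v\in\{y,a_2\}$ is incident to two edges $f_1,f_2$ that span
$c$ and lie on different pages. We will use only this fact, the towers of $v$,
and a cap of $c$ incident to $v$. By mirror symmetry we may thus assume that
$c<v$ and that this cap is $uv$. Name the copies so that $v<v'$, and let $b$ be
the page of $cv$ and $cv'$. The edges $f_1$, $f_2$, and $uv$ cross $cv'$, so
none of them is on page $b$.

Let $\Gamma_1,\Gamma_2,\Gamma_3$ be a left $k$-tower of $v$, with caps $l_ir_i$.
If all tails of $\Gamma_1$ were to the right of $c$, its edges would cross $cv$,
$f_1$, and $f_2$. This would require $k+3$ pages. Hence $l_3<l_2<l_1<c$, and
Lemma~\ref{le:two}(i) gives $r_2,r_3<v'$.

The edge $l_2v$ crosses all edges of $\Gamma_2$, and $cv'$ crosses all edges of
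$\Gamma_2\cup\{l_2v\}$. So these $k+1$ edges occupy all pages other than $b$.
The same is then true of $\Gamma_3\cup\{l_2v\}$. Therefore $u'v'$, which is not
on page $b$, shares its page with some $g\in\Gamma_3\cup\{l_2v\}$.

The edge $g$ spans $c$, ends before $v'$, and starts at or before $l_2$. It does
not cross $u'v'$, so $u'<l_2$. Thus the cap $u'v'$ of $c$ encloses all edges of
$\Gamma_2\cup\{l_2v\}$. They form a $(k+1)$-guard of $c$.
\qed\end{proof}

\subsection{Monotone outerplanar DAGs}\label{sse:five}

To find towers, we compare more than two copies. Fix a UBE and a vertex $c$.
Write $a\prec b$ if $a$ and $b$ lie on the same side of $c$ and $a$ is closer to
$c$. Let $H^1,\dots,H^h$, with $h\ge3$, be copies of a graph $H$ that are
disjoint except possibly for $c$. They are \emph{homogeneous} if corresponding
edges lie on the same page, and the relative order of
$V(H^i)\cup V(H^j)\cup\{c\}$ is the same for all $i<j$. For fixed $H$, $h$, and
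number of pages, Ramsey's theorem yields $h$ homogeneous copies in any
sufficiently large family. From now on, $a^i$ denotes the vertex $a$ in $H^i$.

\begin{lemma}\label{le:blocks}
Let $H^1,\dots,H^h$ be homogeneous. Let $S$ be a set of edges of $H$ that span
$c$ and form a connected graph. After possibly reversing the numbering of the
copies, the endpoints of $S$ on each side of $c$ can be partitioned into
\emph{blocks} such that:
\begin{enumerate}
\item[(i)] if $a$ and $b$ are in the same block (possibly $a=b$), then
$a^i\prec b^j$ for all $i<j$;
\item[(ii)] if $a$ and $b$ are in different blocks on the same side, then, up to
exchanging $a$ and $b$, we have $a^i\prec b^j$ for all $i,j$;
\item[(iii)] adjacent endpoints on the same side are in the same block.
\end{enumerate}
\end{lemma}

\begin{proof}
Two copies of an edge $ab\in S$ span $c$ and lie on one page. So $a^1\prec a^2$
if and only if $b^1\prec b^2$. Since $S$ is connected, we may number the copies
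so that $a^i\prec a^j$ for all endpoints $a$ and all $i<j$.

Write $a\sim b$ if $a^i\prec b^j$ and $b^i\prec a^j$ for all $i<j$. If
$a\sim b\sim e$, then $a^1\prec b^2\prec e^3$ and $e^1\prec b^2\prec a^3$. By
homogeneity, $a\sim e$. So $\sim$ is an equivalence relation, and we take its
classes as the blocks. This gives~(i).

Suppose that $a\not\sim b$ lie on the same side. By homogeneity, and up to
exchanging them, $a^j\prec b^i$ for all $i<j$. Then
$a^i\prec a^j\prec b^i\prec b^j$, which gives (ii). If $a$ and $b$ were
adjacent, two copies of that edge would cross on one page. This gives (iii).
\qed\end{proof}

\begin{theorem}\label{th:five}
There is a monotone outerplanar DAG with no $4$-page UBE. Hence the largest UBT
of a monotone outerplanar DAG is exactly $5$.
\end{theorem}

\begin{proof}
Let $G_0$ be a bundle of many copies of $J$ and many copies of its reversal. In
a $4$-page UBE, take six homogeneous copies of $J$, with the indices as
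in~\eqref{eq:J}. Apply Lemma~\ref{le:blocks} to $S=\{a_1y,a_2y,a_2w_2\}$. The
adjacent vertices $y$ and $w_2$ are in the same block.

For $i=1,2,3$, let $\Gamma_i$ consist of the crossing edges $a_1y$ and $a_2w_2$
of copy $2i-1$. Both are enclosed by the cap $a_1y$ of copy $2i$, and the heads
of $\Gamma_{i+1}$ lie to the right of this cap. So we have a right $2$-tower.
The reversed copies give a left $2$-tower. By Lemma~\ref{le:amplify}, $G_2$ has
no $4$-page UBE.

It remains to extend $G_2$ to a monotone graph. The graph $G_2$ arises by
repeatedly attaching triangles, copies of $J$, and reversed copies of $J$. Each
of these is monotone, with a base that contains its root. Suppose that the graph
built so far lies in a monotone graph, and that the next gadget is attached at
$v$. Choose an outer edge at $v$ other than the base. Add the second endpoint of
the gadget's base as a left or a right child of this edge, whichever gives that
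base the correct direction. Then build the gadget on its base. The resulting
graph is again monotone.

The matching upper bound is the theorem of Alam et al.~\cite{ABGK} that every
monotone outerplanar DAG has a $5$-page UBE.
\qed\end{proof}

\subsection{General outerplanar DAGs}\label{sse:six}

Transitive children allow us to force a $3$-twist above the root. All UBEs in
this subsection have five pages.

A \emph{strip} is a sequence of edges spanning $c$ in which any two consecutive
edges lie in a common triangle. The tails of a strip are connected by edges to
the left of $c$, and its heads are connected by edges to the right of $c$. Edge
sets $S_1,\dots,S_h$ are \emph{nested} if every edge of $S_j$ encloses every
edge of $S_i$ whenever $i<j$.

Strips with at most four edges, taken together with their triangles, have
finitely many isomorphism types. By Lemma~\ref{le:blocks}(iii), homogeneous
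copies of a strip have only one block on each side. Ramsey's theorem and
Lemma~\ref{le:blocks}(i) therefore give a function $N$ with the following
property:
\begin{enumerate}
\item[($*$)] Among any $N(h)$ vertex-disjoint strips with at most four edges
each, some $h$ are nested.
\end{enumerate}

Let $M=2N(N(2)+1)$ and $L=6N(2M)$. We define a gadget $W$ with root $c$. Take a
path $x_0,\dots,x_{2M-1}$, and direct each of its edges from the even to the odd
index. These are the \emph{fan edges}. Add the edges $x_{2i}c$ and $cx_{2i+1}$
for all $i$, so that each fan edge is a cap of $c$.

Give the fan edges depth $0$. To every edge of depth $d<L$ add a child, and give
the two new edges depth $d+1$. The child is a right child if $d\equiv0$,
transitive if $d\equiv1$, and a left child if $d\equiv2 \pmod 3$.

Fix a UBE of $W$. If an edge spans $c$, then exactly one of the two edges to its
child spans $c$. Hence every fan edge $e_0$ starts a unique strip
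$e_0,\dots,e_L$ in which $e_d$ has depth $d$. Let $S$ be the union of these
strips.

The \emph{segments} of such a strip are its subsequences
$e_{6i},\dots,e_{6i+3}$. They are vertex-disjoint, because a right child
replaces the head and a left child replaces the tail. Moreover, every segment
contains a \emph{crossing pair}, that is, two crossing edges. Indeed, its first
two edges are $st$ and $sx$ with $t<x$. Let $z$ be the transitive child of $sx$.
If $z<c$, then the third edge $zx$ crosses $st$. If $z>c$, then the fourth edge
is $lz$ with $l<s$, and it crosses~$sx$.

\begin{lemma}\label{le:twist}
In every $5$-page UBE of $W$, the set $S$ contains a $3$-twist.
\end{lemma}

\begin{proof}
Suppose not, and let $T\subset S$ be a crossing pair. Regard edges as closed
intervals. An edge of $S$ is \emph{inside} $T$ if it is contained in an edge of
$T$, and \emph{outside} $T$ if it contains an edge of $T$. All edges of $S$ span
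$c$ and none crosses both edges of $T$. Hence each of them is inside or outside
$T$, or both. Two edges with a common endpoint \emph{pass} $T$ if one is inside
and the other is outside. We use three observations.
\begin{enumerate}
\item[(a)] Consider a sequence of edges of $S$ in which consecutive edges share
an endpoint. If it contains an edge inside $T$ and another edge outside $T$,
then two consecutive edges pass $T$.
\item[(b)] An edge inside $T$ does not enclose an edge outside $T$. Otherwise an
edge of $T$ would enclose an edge of $T$.
\item[(c)] Two edges cannot pass both of two nested crossing pairs $T,T'$.
Indeed, the edge outside $T'$ encloses the edges of $T$, so by (b) it is not
inside $T$. Then the other edge is inside $T$ and is enclosed by the first,
although they share an endpoint.
\end{enumerate}

Consider the $M$ vertex-disjoint strips that start at the fan edges
$x_{2i}x_{2i+1}$. By ($*$), each of them has $2M$ nested segments. There are
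only $2M-2$ pairs of consecutive fan edges. By (c), each of the $M$ strips thus
has a segment with a crossing pair that no two consecutive fan edges pass. By
(a), either all fan edges are inside this pair, or all are outside it.

The same alternative holds for at least $M/2$ of the strips. By ($*$), the
chosen segments of $N(2)+1$ of these strips are nested. If the fan edges are
inside, let $T$ be the chosen pair in the innermost of these segments. If they
are outside, let $T$ be the chosen pair in the outermost one.

Each of the other $N(2)$ strips has its fan edge inside $T$ and its chosen
segment outside $T$, or the other way round. By (a), it contains two consecutive
edges that pass $T$. This gives $N(2)$ vertex-disjoint strips with two edges
each, and by ($*$) two of them are nested. The outer one has an edge inside $T$,
and the inner one has an edge outside $T$. This contradicts~(b).
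\qed\end{proof}

\begin{theorem}\label{th:six}
There is an outerplanar DAG with no $5$-page UBE.
\end{theorem}

\begin{proof}
Let $G_0$ be a bundle of many copies of $W$. We verify the hypothesis of
Lemma~\ref{le:amplify} for $k=3$. In a $5$-page UBE of $G_0$, take six
homogeneous copies of $W$. The set $S$ is the same in all of them. It is
connected, so Lemma~\ref{le:blocks} applies to it.

Suppose first that the tails of $S$ form one block and the heads of $S$ form one
block. Then the six copies of $S$ are nested. Fix a $3$-twist in $S$, which
exists by Lemma~\ref{le:twist}. For $i=1,2,3$, let $\Gamma_i$ be this twist in
copy $2i-1$, and take any fan edge of copy $2i$ as its cap. These guards form
both a left and a right $3$-tower.

Suppose now that the tails lie in more than one block; the case of the heads is
the mirror image. The tails of each strip lie in the block of the tail of its
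fan edge. Hence there are consecutive fan edges with a common head whose tails
lie in different blocks. Let $K$ and $K'$ be their strips, where the tails of
$K$ lie in the block further from $c$. All heads of $K$ and $K'$ lie in a single
block.

Take a crossing pair of $K$ in copy $1$ and a crossing pair of $K'$ in copy $2$.
The tails of the first pair precede the tails of the second by
Lemma~\ref{le:blocks}(ii). The heads of the first pair precede the heads of the
second by Lemma~\ref{le:blocks}(i). So the four edges form a $4$-twist. They are
enclosed by the fan edge of $K$ in copy $3$, and therefore form a $4$-guard of
the root.

By Lemma~\ref{le:amplify}, the graph $G_2$ has no $5$-page UBE.
\qed\end{proof}

\section{Open Problems}

We leave three questions. (i)~Is the largest UBT of an outerplanar DAG equal to
$6$, $7$, or $8$? (ii)~What is the exact value for upward outerplanar graphs,
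and for outerpaths? Theorem~\ref{th:eight} applies to both families, but the
graphs of Section~\ref{se:lower} belong to neither. (iii)~Is the UBT of upward
planar graphs bounded? This question goes back to Nowakowski and
Parker~\cite{NowP}; the best upper bound we know of is $O((n\log n)^{2/3})$ for
$n$ vertices~\cite{JMU2}.

\end{document}
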